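\documentclass[aip,jcp,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\Rv}{\mathbf{R}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\nvac}{n_\mathrm{vac}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Exact Direct Correlation Functions of Binary Hard-Sphere Crystals at Small
Vacancy Concentration: Substitutional Solid and Interstitial Solid Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the leading behavior of the two-body direct correlation function of
three-dimensional binary hard-sphere crystals at small vacancy concentration
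$\nvac$, without an approximate density functional. The lattice spheres are held
in single-occupancy cells that are large enough for neighbors to collide, and
interstitial spheres move freely. For the substitutional crystal we prove that
$c^{(2)}=-k/\nvac+O(1)$ inside the core, where $k$ is the number of lattice sites
that both test spheres force to be vacant. For the interstitial solid solution,
each such site contributes $1/\nvac$ times the direct correlation function of the
small spheres trapped in a vacancy, with an error $O(\nvac^{-1/2})$. Both
estimates are uniform in the system size. They identify the base functions whose
superposition had been proposed from fundamental measure theory. Further, for any
hard-sphere state, including the unconfined crystal, we show that $-c^{(2)}$ at
coinciding points lies between the inverse local free volume and the inverse
insertion probability.
\end{abstract}
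\maketitle

\section{Introduction}

The direct correlation function (DCF) of a hard-sphere (HS) system is minus the
second derivative of the reduced excess free energy with respect to the density
profile~\cite{evans,hansen}. It is tied to the total correlation function $h$ by
the Ornstein--Zernike (OZ) equation
\begin{equation}
 h(x,y)=c(x,y)+\int ds\,c(x,s)\,\rho(s)\,h(s,y).
 \label{eq:oz}
\end{equation}
Here $x=(i,\rv)$ and $y=(j,\rv')$ combine a species and a position,
$c(x,y)=c^{(2)}_{ij}(\rv,\rv')$, and $\int ds$ includes a sum over species. In the
\textit{liquid}, good analytical approximations to $c$ have long been available.

For the one-component \textit{crystal}, Lin \textit{et al.}~\cite{lin} evaluated
$c$ numerically with the White Bear II version~\cite{wb2} of fundamental measure
theory (FMT). They found a magnitude of order $1/\nvac$, where $\nvac$ is the
vacancy concentration. Simon and Oettel~\cite{so1} extended the calculation to two
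binary phases of large ($L$) and small ($S$) spheres, the substitutional crystal
(SC) and the interstitial solid solution (ISS)~\cite{filion}. They explained the
magnitude by an insertion argument and proposed that $c_{LL}$ is a superposition
of base functions attached to nearby lattice sites. This picture was qualitative,
and the base functions were not determined.

Exact results have so far concerned one dimension. Using the Percus
functional~\cite{percus} for hard rods with imposed Gaussian peaks, Simon and
Oettel~\cite{so2} showed that the amplitude of $c$ is set by the inverse of the
smallest local free volume. They also explained its reduced range in that model
and proposed a test of the free-volume scaling in three dimensions. There the
exact functional is unknown, so it has been unclear which features of the FMT
results are properties of hard spheres.

In this paper, we work directly with the three-dimensional Gibbs distribution. We
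first prove that the inverse local free volume is a lower bound on $-c$ in every
HS state. Our main result, Theorem~\ref{th:main}, then gives the full $1/\nvac$
term of $h-c$ for cell-confined SC and ISS crystals, for all species and all pairs
of positions. It establishes the superposition picture and identifies the base
functions and the sites that contribute. Finally, we solve Eq.~\eqref{eq:oz} in
closed form when neighboring cells do not interact.

\section{Model definitions}
\label{sec:model}

The diameters are $\sigma_L=1$ and $\sigma_S=q<1$, and
$\sigma_{ij}=(\sigma_i+\sigma_j)/2$. We use the grand canonical ensemble in a
finite box, with a bounded activity $z(x)$ that includes any external potential.
Sections~\ref{sec:proj} and \ref{sec:bounds} need nothing more.

To define a crystal with a prescribed lattice we use the single-occupancy
construction~\cite{hoover}. Consider an fcc lattice with nearest-neighbor distance
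$d>1$ in a sufficiently large periodic box. The lattice spheres, called
\textit{hosts}, have their centers in open balls $\cC_\Rv$ of radius $a$ around the
sites $\Rv$. With $\sigma_h$ the diameter of the smallest host species $h$, we
require
\begin{equation}
 4a^2<d^2-1,\qquad 2a<\sigma_h .
 \label{eq:cond}
\end{equation}
The second condition allows at most one host per cell. Neighboring large hosts can
collide as soon as $2a>d-1$, and all collisions are kept. Let $V_\Rv=1$ if
$\cC_\Rv$ holds no host and $V_\Rv=0$ otherwise, so that $\nvac=\av{V_\Rv}$.

\textit{Substitutional crystal:}
Both species are hosts. Their activities in the cells are $w_Lz$ and $w_Sz$, with
fixed $w_i>0$ and $w_L+w_S=1$. The SC of Ref.~\cite{so1} has $q=0.9$ and
$d\approx1.073$, for which Eq.~\eqref{eq:cond} permits $a<0.194$. This is more
than twice the gap $d-1$.

\textit{Interstitial solid:}
The large spheres are hosts with activity $z$ (so $w_L=1$). The small spheres,
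called \textit{guests}, have a fixed activity $z_S$ throughout the box. They can
move between the holes and enter vacancies. We require in addition
\begin{equation}
 \sigma_{LS}-a<d/2 .
 \label{eq:cond2}
\end{equation}
The ISS of Ref.~\cite{so1} has $q=0.3$ and $d\approx1.104$, so the conditions hold
for $0.10\le a\le0.23$.

In both cases we let $z\to\infty$ at fixed $d$ and $a$. We prove in the Appendix
that $z\,\nvac$ stays between two positive constants, in line with the Widom
estimate of Ref.~\cite{oettel2010}. The limit is therefore $\nvac\to0$ at fixed
lattice constant.

\subsection{The DCF as a projection}
\label{sec:proj}

Let $\chi_x=1$ if a test sphere $x$ overlaps no sphere of the configuration
$\omega$, and $\chi_x=0$ otherwise. The insertion probability is
$p(x)=\av{\chi_x}=\exp c^{(1)}(x)$. It is positive because the empty configuration
has positive weight. We use the insertion identity~\cite{widom,gnz}
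\begin{equation}
 \Big\langle\sum_{s\in\omega}F(s,\omega\setminus s)\Big\rangle
 =\int ds\,z(s)\av{\chi_sF(s,\omega)},
 \label{eq:gnz}
\end{equation}
valid for any nonnegative or integrable $F$. It gives $\rho=zp$ and
\begin{equation}
 h(x,y)=e(x,y)\frac{\av{\chi_x\chi_y}}{p(x)p(y)}-1,
 \label{eq:h}
\end{equation}
where $e=0$ if $x$ and $y$ overlap and $e=1$ otherwise. Under a change of
activity,
\[
 \delta c^{(1)}(x)=\int ds\,h(x,s)\,p(s)\,\delta z(s),
\]
and $p\,\delta z=\delta\rho-\rho\,\delta c^{(1)}$. Hence
$c=\delta c^{(1)}/\delta\rho$ solves Eq.~\eqref{eq:oz}. This also holds where
$\rho$ vanishes, with a one-sided derivative.

We call $O_\phi=\sum_{s\in\omega}\phi(s)$ a \textit{one-body observable} and set
$\xi_x=\chi_x/p(x)-1$. By Eq.~\eqref{eq:gnz},
\begin{align}
 \Cov(\xi_x,O_\phi)&=\int ds\,h(x,s)\rho(s)\phi(s),\label{eq:cov1}\\
 \Var O_\phi&=\int\rho\phi^2+\iint\phi\rho\,h\,\rho\phi .\label{eq:cov2}
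\end{align}
Write the variance as half the mean squared difference of two independent samples,
and keep only the pairs with zero and one particle. This gives
$\Var O_\phi\ge\Xi^{-2}\int\rho\phi^2$, with $\Xi$ the partition function. Thus
$1+h\rho$ is invertible on $L^2(\rho)$, and Eq.~\eqref{eq:oz} has a unique
solution.

Let $\Pi$ be the orthogonal projection, for the scalar product $\av{FG}$, onto the
one-body observables with their means subtracted. By Eqs.~\eqref{eq:cov1} and
\eqref{eq:cov2}, the OZ equation states that $\xi_x$ and $O_{c(x,\cdot)}$ have the
same covariance with every $O_\phi$. Therefore
\begin{gather}
 \Pi\xi_x=O_{c(x,\cdot)}-\av{O_{c(x,\cdot)}},\label{eq:reg}\\
 \gamma(x,y)\equiv h(x,y)-c(x,y)=\av{\Pi\xi_x\,\Pi\xi_y}.\label{eq:gram}
\end{gather}
Equation~\eqref{eq:reg} is the hyper-OZ relation of Samm\"uller
\textit{et al.}~\cite{hyper} for the observable $\chi_x$. Its use here is that a
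projection can be estimated without knowing the functional.

\section{Results}

\subsection{Bounds for arbitrary density profiles}
\label{sec:bounds}

Let $n_3(\Rv)=\sum_i\int_{|\rv-\Rv|<\sigma_i/2}d\rv\,\rho_i(\rv)$ be the local
packing fraction at an arbitrary point $\Rv$, and let $v=1-n_3(\Rv)$ be the local
free volume.

\begin{theorem}
\label{th:bounds}
In any HS mixture, in any dimension and external potential, let the test spheres
$x$ and $y$ both cover the point $\Rv$. Then
\begin{gather}
 \frac1v\le-c(x,x)\le\frac1{p(x)},\label{eq:sandwich}\\
 \Big[c(x,y)+\frac1v\Big]^2\le
 \Big[\frac1{p(x)}-\frac1v\Big]\Big[\frac1{p(y)}-\frac1v\Big].\label{eq:off}
\end{gather}
\end{theorem}

\begin{proof}
At most one sphere can cover $\Rv$. The indicator $V$ that $\Rv$ is uncovered is
therefore one minus a one-body observable, and $\av V=v$. Also $\chi_x\le V$.
Split $\xi_x=(V/v-1)+\zeta_x$ with $\zeta_x=\chi_x/p(x)-V/v$. Then
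$\av{\zeta_x}=\av{\zeta_xV}=0$ and $\av{\zeta_x^2}=1/p(x)-1/v$. Since $h(x,y)=-1$,
Eq.~\eqref{eq:gram} becomes
\[
 -c(x,y)=1/v+\av{\Pi\zeta_x\,\Pi\zeta_y}.
\]
Both claims follow from $\av{(\Pi\zeta_x)^2}\le\av{\zeta_x^2}$ and the
Cauchy--Schwarz inequality.
\end{proof}

No confinement is assumed here, and the bounds do not involve the system size.
They apply to a free crystal whose position is fixed by walls or by an arbitrarily
weak field. Thus the free-volume scaling found for hard rods~\cite{so2} is an
exact lower bound in three dimensions. For example, any state with the uncovered
fraction $v\approx3.4\times10^{-4}$ reported for the ISS lattice sites~\cite{so1}
has $-c\gtrsim2.9\times10^3$ there, for both species.

The upper bound can also be read from the density profile. Suppose that the mean
number of spheres that overlap $x$ without covering $\Rv$ is $\epsilon v$, with
$\epsilon<1$. Then $p(x)\ge(1-\epsilon)v$, and Eq.~\eqref{eq:sandwich} fixes
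$c(x,x)$ to within a factor $1-\epsilon$.

\subsection{Binary direct correlation function}
\label{sec:main}

We now turn to the cell crystals. For a test sphere $x=(i,\rv)$ define
\begin{equation}
\begin{split}
 t_\Rv(x)&=|\rv-\Rv|+a-\sigma_{ih},\\
 \cB(x)&=\{\Rv:t_\Rv(x)\le0\}.
\end{split}
\label{eq:blocked}
\end{equation}
The sites in $\cB(x)$ are \textit{blocked}: they must be vacant for $x$ to be
inserted. Let $t(x)>0$ be the smallest value of $t_\Rv(x)$ among the other sites.

The base functions are defined by a problem with one vacancy. Let $\av\cdot_\Rv$
be the ensemble conditioned on $V_\Rv=1$, with density $\rho_\Rv$ and total
correlation function $h_\Rv$. Let $\cD_\Rv$ be the set of guest states $s$ with
$t_\Rv(s)\le0$. It is a ball of radius $\sigma_{LS}-a$ that guests can enter only
when $\Rv$ is vacant. In the SC it is empty. The \textit{vacancy DCF} $c_\Rv$ is
the unique solution of
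\begin{equation}
 h_\Rv(x,y)=c_\Rv(x,y)+\int_{\cD_\Rv}\!ds\,c_\Rv(x,s)\rho_\Rv(s)h_\Rv(s,y),
 \label{eq:ozvac}
\end{equation}
and we put $\gamma_\Rv=h_\Rv-c_\Rv$.

\begin{theorem}
\label{th:main}
Assume Eq.~\eqref{eq:cond}, and for the ISS also Eq.~\eqref{eq:cond2}. For every
$t_0>0$ there is a constant $K$, independent of $z\ge1$ and of the box size, such
that for all $x,y$ with $t(x),t(y)\ge t_0$,
\begin{equation}
 c(x,y)=h(x,y)-\!\!\sum_{\Rv\in\cB(x)\cap\cB(y)}\!\!
 \frac{1+\gamma_\Rv(x,y)}{\nvac}+\mathcal E,
 \label{eq:main}
\end{equation}
where
\begin{equation}
 |\mathcal E|\le\begin{cases}K&\text{for the SC},\\
 K\,\nvac^{-1/2}&\text{for the ISS}.\end{cases}
\end{equation}
In the sum, $|\gamma_\Rv|\le K$, and $\gamma_\Rv(x,x)\ge0$. If $x$ and $y$ overlap,
then with an error of the same order
\begin{equation}
 c(x,y)=\frac1{\nvac}\sum_{\Rv\in\cB(x)\cap\cB(y)}c_\Rv(x,y)+\mathcal E'.
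 \label{eq:core}
\end{equation}
\end{theorem}

The proof is given in the Appendix. It shows that the part of $\Pi\xi_x$ that
grows fastest as $\nvac\to0$ is carried by the vacancies at the blocked sites and
the guests inside them. It does not assume weak collisions or any decay of
correlations.

\subsubsection{Substitutional crystal}

Here $\gamma_\Rv=0$. For overlapping test spheres of either species,
\begin{equation}
 c(x,y)=-\frac{|\cB(x)\cap\cB(y)|}{\nvac}+O(1).
 \label{eq:count}
\end{equation}
The product $-\nvac c$ thus tends to an integer that follows from geometry alone.
The base function of a site equals $-1/\nvac$ when both spheres block that site
and vanishes otherwise.

If $\cB(x)$ and $\cB(y)$ are disjoint, then $h=O(1)$ by Eqs.~\eqref{eq:vac} and
\eqref{eq:p}, and hence $c=O(1)$. For a reference point on a lattice site and any
fixed $\rv'$, we obtain
\begin{equation}
 c^{(2)}_{ij}(\Rv,\rv')=
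 -\frac{\Theta(\sigma_{jS}-a-|\rv'-\Rv|)}{\nvac}+O(1),
 \label{eq:plateau}
\end{equation}
with $\Theta(0)=1$. This is an isotropic plateau of the same height for all
components. Its range is shorter than $\sigma_{ij}$, as in FMT. The FMT result
also has a marked minimum near $|\rv'-\Rv|=1/2$~\cite{so1}. The exact DCF of the
cell crystal has no such minimum at order $1/\nvac$.

\subsubsection{Interstitial solid}

Table~\ref{tab} lists the blocked sites for the six reference points of
Ref.~\cite{so1}. For a large test sphere, the numbers $1$, $2$, $4$ and $6$ at $X$,
$C$, $D$ and $Y$ agree with the numbers of contributing sites seen in the FMT
plots. They are the same for all $0.13\le a\le0.21$. At $A$ and $B$ one site
contributes for $a=0.2$. The four second neighbors of $B$ are then barely
unblocked, and they contribute for slightly smaller $a$.

\begin{table}[b]
\caption{Number of sites blocked by a large or small test sphere in the ISS with
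$q=0.3$, cubic cell length $\ell=1.561$ and $a=0.2$. The blocking radii are $0.8$
and $0.45$. Multiplicities are in parentheses.}
\label{tab}
\begin{tabular}{ccccc}
\toprule
Point & $\rv/\ell$ & Nearest site distances & $L$ & $S$\\
\midrule
$X$ & $(0,0,0)$ & $0\,(1)$, $1.104\,(12)$ & 1 & 1\\
$A$ & $(0,\frac14,0)$ & $0.390\,(1)$, $0.873\,(4)$ & 1 & 1\\
$B$ & $(0,\frac38,0)$ & $0.586\,(1)$, $0.805\,(4)$ & 1 & 0\\
$C$ & $(\frac14,\frac14,0)$ & $0.552\,(2)$, $0.956\,(4)$ & 2 & 0\\
$D$ & $(\frac14,\frac14,\frac14)$ & $0.676\,(4)$, $1.295\,(12)$ & 4 & 0\\
$Y$ & $(0,\frac12,0)$ & $0.781\,(6)$, $1.352\,(8)$ & 6 & 0\\
\bottomrule
\end{tabular}
\end{table}

For the parameters of the table, the theorem has the following consequences.

(i) The base function is $c_\Rv/\nvac$, the rescaled DCF of the guests trapped in
a vacancy. It is therefore not constant in general, in contrast to the SC. This
gives a mechanism for the different shapes of $c_{LL}$ in the two phases reported
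in Ref.~\cite{so1}.

(ii) Trapped guests raise the amplitude above $1/\nvac$. Let $N$ be their number
in $\cD_\Rv$, and let $x$ be a large test sphere at $\Rv$. Then $\chi_xN=0$.
Projecting onto $N$ alone in the conditioned version of Eq.~\eqref{eq:gram} gives
\begin{equation}
 -c_\Rv(x,x)\ge1+\av N_\Rv^2/\Var_\Rv N .
\end{equation}

(iii) A small test sphere in either hole blocks no site. The $LS$ and $SS$
components with the small sphere at $Y$ or $D$ therefore have no $1/\nvac$ term in
Eq.~\eqref{eq:main}. At $X$, all three components have one.

(iv) The insertion probability alone does not determine the amplitude. By
Eq.~\eqref{eq:p}, a large sphere at $Y$ has $p$ of order $\nvac^6$, while $c(x,x)$
is only of order $1/\nvac$. The blocked sites multiply in $p$ but add in $c$.

(v) The exact DCF has a diverging tail outside the core, where FMT gives zero.
Take large test spheres in two adjacent octahedral holes, at distance $d>1$. Each
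blocks six sites and together they block ten. Equation~\eqref{eq:vac} gives
$\av{\chi_x\chi_y}\le Kz^{-10}$. Removing these ten hosts from the event of
Lemma~\ref{le:fill}(b) gives a lower bound of the same order. By
Eqs.~\eqref{eq:h}, \eqref{eq:main} and \eqref{eq:p}, $c(x,y)$ is then positive and
of order $\nvac^{-2}$ for small $\nvac$. Both test spheres lie outside the cells in
this example.

\subsection{Closed-form solution and range of the DCF}
\label{sec:closed}

The edge of the plateau can be resolved at any $\nvac$ if the cells do not
interact. Consider any array of single-occupancy cells whose occupants cannot
overlap one another. The cells may lie on lattice or interstitial sites, and the
profiles of both species inside them are arbitrary. Let $m_\Rv(x)$ be the integral
of $\rho$ over the states of cell $\Rv$ that overlap $x$. Let $m_\Rv(x,y)$ be the
integral over those that overlap $x$ or $y$, and set
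\begin{equation}
 T_\Rv(x,y)=\frac{1-m_\Rv(x,y)}{[1-m_\Rv(x)][1-m_\Rv(y)]}-1 .
\end{equation}
Then the OZ equation is solved exactly by
\begin{equation}
 h=e\prod_\Rv(1+T_\Rv)-1,\qquad c=h-\sum_\Rv T_\Rv .
 \label{eq:closed}
\end{equation}

To see this, write $\chi_x=\prod_\Rv\chi_x^\Rv$, where $\chi_x^\Rv$ indicates that
cell $\Rv$ does not obstruct $x$. The factors are independent, so the formula for
$h$ follows from Eq.~\eqref{eq:h}. Up to constants, the one-body observables are
all sums of functions of single cells. The projection onto such sums is the sum of
the conditional means~\cite{hajek},
\[
 \Pi\xi_x=\sum_\Rv\big(\chi^\Rv_x/\av{\chi^\Rv_x}-1\big),
\]
and Eq.~\eqref{eq:gram} gives $\gamma=\sum_\Rv T_\Rv$. Equation~\eqref{eq:closed}
extends the zero-dimensional limit~\cite{zerod} to test spheres at arbitrary
positions, and contains the single-peak solution of Ref.~\cite{so2}.

For the SC with $2a<d-1$ and $x$ on the site $\Rv$, it reduces to
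\begin{equation}
 c(x,y)=-\frac{1-e(x,y)}{1-m_\Rv(y)} .
\end{equation}
The denominator is $\nvac$ plus the weight of the part of the density peak that
$y$ does not reach. The DCF falls to half its plateau value when this weight equals
$\nvac$. As for hard rods~\cite{so2}, a very small tail of the peak is thus enough
to shorten the apparent range.

\section{Discussion and Outlook}

We have determined the $1/\nvac$ singularity of the DCF in two binary HS crystals
from the Gibbs distribution itself. Inside the core it is a sum over the sites
blocked by both test spheres. Each site contributes $-1/\nvac$ in the SC and
$c_\Rv/\nvac$ in the ISS. This confirms the superposition proposed in
Ref.~\cite{so1} and turns it into a formula with a controlled error. The flat
plateau of the SC and the tail outside the core differ from the FMT results.

Theorem~\ref{th:bounds} holds for the unconfined crystal, but
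Theorem~\ref{th:main} does not cover it. The cells exclude vacancy hopping and
large-sphere interstitials, and the range of the plateau depends on $a$. The FMT
profiles of Ref.~\cite{so1} are unconfined, so the comparison suggests, but does
not prove, that their minimum near $1/2$ comes from the approximation. We have
also not optimized $K$, and we make no claim about the size of the remainder at
melting.

Equation~\eqref{eq:ozvac} involves only the correlations in a small ball around
one prepared vacancy. It should be much easier to sample than the full
six-dimensional pair correlation of the crystal. Theorem~\ref{th:bounds} and
Eq.~\eqref{eq:closed} provide exact tests for approximate and machine-learned
functionals.

\begin{thebibliography}{99}
\bibitem{evans} R. Evans, Adv. Phys. \textbf{28}, 143 (1979).
\bibitem{hansen} J.-P. Hansen and I. R. McDonald, \textit{Theory of Simple
Liquids}, 4th ed. (Academic Press, Oxford, 2013).
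\bibitem{lin} S.-C. Lin, M. Oettel, J. M. H\"aring, R. Haussmann, M. Fuchs, and
G. Kahl, Phys. Rev. Lett. \textbf{127}, 085501 (2021).
\bibitem{wb2} H. Hansen-Goos and R. Roth, J. Phys.: Condens. Matter \textbf{18},
8413 (2006).
\bibitem{so1} A. Simon and M. Oettel, ``Density profiles and direct correlation
functions from density functional theory in binary hard-sphere crystals:
Substitutional solid and interstitial solid solution,'' arXiv:2604.18189 (2026).
\bibitem{filion} L. Filion \textit{et al.}, Phys. Rev. Lett. \textbf{107}, 168302
(2011).
\bibitem{percus} J. K. Percus, J. Stat. Phys. \textbf{15}, 505 (1976).
\bibitem{so2} A. Simon and M. Oettel, ``Free-volume origin of diverging direct
correlations in hard crystals: insights from an exact one-dimensional model,''
arXiv:2607.21379 (2026).
\bibitem{hoover} W. G. Hoover and F. H. Ree, J. Chem. Phys. \textbf{49}, 3609
(1968).
\bibitem{oettel2010} M. Oettel, S. G\"orig, A. H\"artel, H. L\"owen, M. Radu, and
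T. Schilling, Phys. Rev. E \textbf{82}, 051404 (2010).
\bibitem{widom} B. Widom, J. Chem. Phys. \textbf{39}, 2808 (1963).
\bibitem{gnz} X. X. Nguyen and H. Zessin, Math. Nachr. \textbf{88}, 105 (1979).
\bibitem{hyper} F. Samm\"uller, S. Robitschko, S. Hermann, and M. Schmidt, Phys.
Rev. Lett. \textbf{133}, 098201 (2024).
\bibitem{hajek} J. H\'ajek, Ann. Math. Statist. \textbf{39}, 325 (1968).
\bibitem{zerod} Y. Rosenfeld, M. Schmidt, H. L\"owen, and P. Tarazona, J. Phys.:
Condens. Matter \textbf{8}, L577 (1996).
\bibitem{richthammer} T. Richthammer, Commun. Math. Phys. \textbf{274}, 81 (2007).
\bibitem{ginibre} J. Ginibre, Phys. Lett. A \textbf{24}, 223 (1967).
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{th:main}}

The positive constants $K$ and $\kappa$ may change from line to line. They depend
only on $d,a,q,w_i,z_S$ and $t_0$. The Gibbs measure is $\PP$, and
$V_J=\prod_{\Rv\in J}V_\Rv$. For the SC, all statements about guests are to be
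omitted.

Since $1+2a<2$, hosts can touch only if their sites are less than $2$ apart. Fix
$\tau\in(0,1)$ with $2\tau a\le d-1$. We call a host \textit{centered} if it is
within $\tau a$ of its site. Centered hosts never overlap one another.

\subsection*{Filling vacancies}

We make room for new hosts by a slowly varying deformation with a bounded
Jacobian. Deformations of this kind were used for hard disks by
Richthammer~\cite{richthammer}.

Let two hosts have site separation $\mathbf D$ and relative displacement
$\boldsymbol\Delta$. Then $|\mathbf D|\ge d$, $|\boldsymbol\Delta|\le2a$ and
$|\mathbf D+\boldsymbol\Delta|\ge\sigma_{ij}$. Put $b=d^2-1-4a^2>0$. For
$0\le\theta\le1$,
\begin{align*}
 |\mathbf D+(1-\theta)\boldsymbol\Delta|^2
 &=(1-\theta)|\mathbf D+\boldsymbol\Delta|^2+\theta|\mathbf D|^2\\
 &\quad-\theta(1-\theta)|\boldsymbol\Delta|^2
 \ \ge\ \sigma_{ij}^2+\theta b .
\end{align*}
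Contracting both displacements by $1-\theta$ thus leaves a gap of at least
$\theta b/(2d)$.

Given a point $\rv$ and a radius $r_0$, define
\begin{equation}
 \theta_\Rv=(1-\tau)\min\{1,e^{-\mu(|\Rv-\rv|-r_0)}\},
\end{equation}
where $e^{2\mu}=1+b/(2ad)$. Sites less than $2$ apart satisfy
$a|\theta_\Rv-\theta_{\Rv'}|\le\theta_\Rv b/(2d)$. Hence the contraction of all
host displacements, $\uv_\Rv\mapsto(1-\theta_\Rv)\uv_\Rv$, creates no overlap
between hosts. It centers all hosts whose sites are within $r_0$ of $\rv$.

Let $J$ be a set of vacant sites within $r_0-2$ of $\rv$. The operation
$\mathcal T$ has three steps:
\begin{enumerate}
\item Contract the displacements.
\item Put a host on each site of $J$, of species $i$ with probability $w_i$ and at
a uniformly chosen centered position.
\item Delete all guests that now overlap a host.
\end{enumerate}
The result is an allowed configuration, and vacancies outside $J$ are unchanged.
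As an inequality between measures,
\begin{equation}
 \mathcal T(V_J\PP)\le K(r_0)\,z^{-|J|}\,\PP .
 \label{eq:dom}
\end{equation}

Indeed, the old host positions are determined by the new ones. The inverse
Jacobian $\prod_\Rv(1-\theta_\Rv)^{-3}$ is bounded, because $1-\theta_\Rv\ge\tau$
and $\sum_\Rv\theta_\Rv\le K(r_0)$. Each new host gives a factor $(zv_\tau)^{-1}$,
with $v_\tau=4\pi(\tau a)^3/3$. The deleted guests lie in the region that the hosts
exclude after the move but not before. This region is fixed by the new
configuration and has volume at most $K(|J|+\sum_\Rv\theta_\Rv)$. Summing over the
deleted guests gives a factor of at most $\exp(z_S\times\text{volume})$, which is
bounded. This proves Eq.~\eqref{eq:dom}.

\begin{lemma}
\label{le:fill}
(a) For every set $J$ of sites,
\begin{equation}
 \av{V_J}\le(K/z)^{|J|}.
 \label{eq:vac}
\end{equation}
(b) Let $\cG$ be the event that all sites within $r_1$ of $\rv$ hold centered
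hosts and that no guest lies within $r_1$ of $\rv$. Then
$\PP(\cG)\ge\kappa(r_1)$.
\end{lemma}

\begin{proof}
(a) Apply Eq.~\eqref{eq:dom} to fill a single site $\Rv\in J$, with $\rv=\Rv$ and
$r_0=2$. The other vacancies persist, so
$\av{V_J}\le(K/z)\av{V_{J\setminus\Rv}}$. Now iterate.

(b) Take $r_0=r_1+2$. For each of the boundedly many vacancy patterns within $r_1$
of $\rv$, fill all these vacancies and also delete all guests within $r_1$. The
extra deletion changes only the constant in Eq.~\eqref{eq:dom}, and the result lies
in $\cG$. Summing over the patterns gives $1\le K(r_1)\PP(\cG)$.
\end{proof}

\subsection*{Insertion probabilities}

\begin{lemma}
\label{le:ins}
Let $x$ be a test sphere at $\rv$ of any diameter $\sigma_x\le2$, and put
$t_\Rv=|\rv-\Rv|+a-(\sigma_x+\sigma_h)/2$. Let $J$ be a set of sites within
distance $2$ of $\rv$ that includes all sites with $t_\Rv\le0$. Then
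\begin{equation}
 p(x)\ge\kappa\,z^{-|J|}\prod_{\Rv\notin J,\ |\Rv-\rv|\le2}t_\Rv^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=(1+d)/(2d)<1$ and $r_2=2+a/(1-\lambda)$. Move each site outside $J$
radially away from $\rv$, from distance $\varrho$ to
\[
 f(\varrho)=\varrho+\min\{a,\max\{0,(1-\lambda)(r_2-\varrho)\}\}.
\]
The displacement is $a$ for $\varrho\le2$ and zero for $\varrho\ge r_2$. We have
$f(\varrho)\ge\varrho$, and the slope of $f$ is at least $\lambda$. Two points that
subtend the angle $\vartheta$ at $\rv$ end at squared distance
\[
 [f(\varrho)-f(\varrho')]^2+4f(\varrho)f(\varrho')\sin^2(\vartheta/2).
\]
This is at least $\lambda^2$ times the original one. The moved sites are therefore
at least $(1+d)/2$ apart. Hosts within $\delta=\min\{\tau a,(d-1)/4\}$ of them do
not overlap.

Take $\cG$ with $r_1=r_2+4$. Remove the hosts of the $N_0$ sites within $r_2+2$ of
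$\rv$, where $N_0\le K$. Their total weight is $(zv_\tau)^{N_0}$. Leave $J$ vacant,
and give each of the other emptied cells a host of species $h$ within $\delta$ of
the moved site. No guest is within reach. Wherever a new host can touch a retained
one, both are centered. So the new configuration is allowed.

Hosts from sites farther than $2$ from $\rv$ cannot touch $x$. The others avoid $x$
if their outward radial displacement exceeds $a-t_\Rv$. This leaves each of them a
spherical cap of height at least $\kappa t_\Rv$, hence of volume at least
$\kappa t_\Rv^2$. The remaining new hosts each have a volume of at least $\kappa$.
The new hosts thus have total weight at least $\kappa z^{N_0-|J|}\prod t_\Rv^2$.
Compare this with $(zv_\tau)^{N_0}$ and use Lemma~\ref{le:fill}(b).
\end{proof}

A large sphere can be inserted at $\Rv$ only if $\Rv$ is vacant. Applying
Lemma~\ref{le:ins} to it with $J=\{\Rv\}$, and to $x$ with $J=\cB(x)$, we find with
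Eq.~\eqref{eq:vac} that
\begin{equation}
 \kappa\le z\,\nvac\le K,\qquad \kappa\le z^{|\cB(x)|}p(x)\le K
 \label{eq:p}
\end{equation}
whenever $t(x)\ge t_0$. In particular the host density is at most $z\nvac\le K$.

Next let $s$ be a guest state with nearest site $\Rv$. All other sites are at least
$d/2$ away, so their $t_{\Rv'}(s)$ are bounded below by Eq.~\eqref{eq:cond2}.
Lemma~\ref{le:ins} with $J=\{\Rv\}$ or $J=\emptyset$ gives
\begin{equation}
\begin{aligned}
 \rho(s)&\ge\kappa/z&&\text{for all }s,\\
 \rho(s)&\ge\kappa\min\{1,t_\Rv(s)\}^2&&\text{for }s\notin\cD_\Rv .
\end{aligned}
\label{eq:rhoS}
\end{equation}
Let $M$ be the largest integral of $1/\rho(s)$ over the guest states that lie in a
unit ball and outside all $\cD_\Rv$. For the SC, $M=0$. For the ISS,
\begin{equation}
 M\le K+K\int_0^1dt\,\min\{z,t^{-2}\}\le Kz^{1/2}.
 \label{eq:M}
\end{equation}
We shall prove $|\mathcal E|\le K(1+M)$.

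\subsection*{Variances of one-body observables}

Let $O=O_\phi$. Let $\bar\phi_\Rv$ be the average of $\phi$ over the host states of
$\cC_\Rv$, with uniform position and species weights $w_i$. Define the random
variable $\tilde\phi_\Rv$ as $\phi-\bar\phi_\Rv$ evaluated at the host of
$\cC_\Rv$, and as zero for a vacancy. Set
\begin{equation}
 \Lambda_\Rv=-\bar\phi_\Rv V_\Rv+\sum_{s\in\omega\cap\cD_\Rv}\phi(s).
 \label{eq:Lambda}
\end{equation}
This variable vanishes unless $\Rv$ is vacant. We have
\begin{equation}
 O=\text{const}+\sum_\Rv(\tilde\phi_\Rv+\Lambda_\Rv)+{\sum_s}'\phi(s),
 \label{eq:split}
\end{equation}
where the last sum runs over the guests outside all $\cD_\Rv$. The next lemma is a
local lower bound on fluctuations, in the spirit of Ginibre's
inequality~\cite{ginibre}.

\begin{lemma}
\label{le:var}
If $\Var O=1$, then for every site $\Rv$ and every unit ball $U$ of guest states,
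\begin{equation}
 \int_U\rho\phi^2\le K,\quad\int_{\cC_\Rv}(\phi-\bar\phi_\Rv)^2\le K,\quad
 \av{\Lambda_\Rv^2}\le K .
\end{equation}
The first bound also holds in the ensemble $\av\cdot_\Rv$.
\end{lemma}

\begin{proof}
A variance is at least the mean of any conditional variance.

Take a cube $W$ of diameter less than $\sigma_S$, and condition on everything
except the guests in $W$. The cube is then empty with probability $1/Z$, or holds
one guest with density $z_S\chi_s/Z$. Here $Z\le1+z_S|W|$, and $\chi_s$ refers to
the other spheres. The conditional variance is at least
$Z^{-2}\int_Wz_S\chi_s\phi^2$. Its mean is at least
$\int_W\rho\phi^2/(1+z_S|W|)$. Covering $U$ by such cubes gives the first bound, in
either ensemble.

Now condition on everything except the host of $\cC_\Rv$. The cell is vacant with
probability $1/Z$, or holds a host with density $zw_i\chi_s/Z$, where now
$Z\le Kz$. The other spheres are distributed according to $ZV_\Rv\PP$. Put
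$\epsilon_0=\min\{1,d-1\}/2$, and consider a test sphere of diameter
$1+2\epsilon_0$ centered at any point of $\cC_\Rv$. By Lemma~\ref{le:ins} with
$J=\{\Rv\}$, it can be inserted with probability at least $\kappa/z$. In that case
$\Rv$ is vacant and $\chi_s=1$ on the set $W$ of host states of $\cC_\Rv$ within
$\epsilon_0$ of that point. Averaging the conditional variance gives
\[
 1\ge\frac\kappa{z^2}\Big[z^2\iint_{W\times W}[\phi(s)-\phi(s')]^2
 +z\int_W\phi^2\Big].
\]
Cover the cell by finitely many such sets, connected through overlaps of positive
volume. On each set, $\phi$ is within $K$ of its average in $L^2$. The averages on
overlapping sets therefore differ by at most $K$, and the second bound follows.

The last term of the display gives $\bar\phi_\Rv^2\le Kz$. The number of guests in
$\cD_\Rv$ is bounded, so
\[
 \av{\Lambda_\Rv^2}\le K\Big(\bar\phi_\Rv^2\,\nvac+\int_{\cD_\Rv}\rho\phi^2\Big)
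 \le K.\qedhere
\]
\end{proof}

\subsection*{Response of the crystal to vacancies}

The main estimate says that imposing vacancies has only a moderate effect on a
one-body observable, once the terms of those vacancies are removed.

\begin{lemma}
\label{le:key}
Let $J$ be a set of sites within distance $1$ of a point $\rv$, and let
$\Var O=1$. Let $O'$ be $O-\sum_{\Rv\in J}\Lambda_\Rv$ with its mean subtracted.
Then
\begin{equation}
 z^{|J|}\av{V_J|O'|}\le K(1+M)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{le:var} gives $\av{O'^2}\le K$. Let $\QQ=z^{|J|}V_J\PP$. By
Eqs.~\eqref{eq:gnz} and \eqref{eq:vac}, this measure has the following properties:
\begin{enumerate}
\item[(a)] Its total mass and its one-host and two-host densities are at most $K$.
For example, the two-host density in distinct cells $\Rv,\Rv'\notin J$ is at most
$z^{|J|+2}\av{V_JV_\Rv V_{\Rv'}}$.
\item[(b)] For $\Rv\notin J$, its guest density in $\cD_\Rv$ is at most $K/z$, and
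hence at most $K\rho$ by Eq.~\eqref{eq:rhoS}.
\item[(c)] Restricted to an event $F$ that depends only on the hosts, its guest
density is at most $z_S\QQ(F)$.
\end{enumerate}

Take $r_0=3$. For an integer $n\ge3$, let $\mathcal T_n$ be the operation
$\mathcal T$ with the contraction applied only to sites within $n$ of $\rv$. Let
$E_n$ be the event that some hosts at sites $\Rv,\Rv'$ with
$|\Rv-\rv|\le n<|\Rv'-\rv|$ and $|\Rv-\Rv'|<2$ have a gap smaller than
$a\theta_\Rv$. Outside $E_n$, the operation $\mathcal T_n$ produces an allowed
configuration. For these pairs $\theta_\Rv\le Ke^{-\mu n}$, so (a) gives
$\QQ(E_n)\le Kn^3e^{-\mu n}$.

Let $F_n$ be the event that $n$ is the first index for which $E_n$ does not occur.
The $F_n$ partition the configurations, since $E_n$ is empty once $n$ exceeds the
diameter of the box. They depend only on the hosts, and
\[
 \QQ(F_n)\le\epsilon_n\equiv Kn^3e^{-\mu n}.
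\]
Let $\QQ_n$ be the image under $\mathcal T_n$ of $\QQ$ restricted to $F_n$. Its
mass is at most $\epsilon_n$. The proof of Eq.~\eqref{eq:dom} gives
$\QQ_n\le K\PP$, with $K$ independent of $n$.

Write $\omega'=\mathcal T_n\omega$. Vacancies outside $J$ are unchanged, so
Eq.~\eqref{eq:split} gives on $F_n$
\begin{align*}
 |O'(\omega)|\le{}&|O'(\omega')|
 +\!\!\sum_{|\Rv-\rv|\le n}\!\!\big(|\tilde\phi_\Rv(\omega)|
 +|\tilde\phi_\Rv(\omega')|\big)\\
 &+{\sum_s}''|\phi(s)| .
\end{align*}
The last sum runs over the guests of $\omega$ that are within $n+2$ of $\rv$ and
outside $\bigcup_{\Rv\in J}\cD_\Rv$. We integrate over $F_n$ with respect to $\QQ$,
using the Cauchy--Schwarz inequality and Lemma~\ref{le:var} for each term.

The term $|O'(\omega')|$ and each $|\tilde\phi_\Rv(\omega')|$ contribute at most
$K\epsilon_n^{1/2}$, because $\QQ_n\le K\PP$. Each $|\tilde\phi_\Rv(\omega)|$
contributes at most $K\epsilon_n^{1/2}$ by (a). So do the boundedly many guests in
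each $\cD_\Rv$ with $\Rv\notin J$, by (b). By (c), the remaining guests in a unit
ball $U$ contribute at most
\[
 K\epsilon_n\int_{U\setminus\bigcup\cD_\Rv}|\phi|
 \le K\epsilon_nM^{1/2}\Big(\int_U\rho\phi^2\Big)^{1/2}
 \le K\epsilon_nM^{1/2}.
\]
At most $Kn^3$ sites and unit balls are involved. Hence
\[
 \int|O'|\,d\QQ\le K\sum_{n\ge3}n^3\big(\epsilon_n^{1/2}+\epsilon_nM^{1/2}\big)
 \le K(1+M)^{1/2}.\qedhere
\]
\end{proof}

\subsection*{Evaluation of the projection}

The argument of Sec.~\ref{sec:proj} applies to the ensemble $\av\cdot_\Rv$, with
one-body observables restricted to the guests in $\cD_\Rv$. It shows that
Eq.~\eqref{eq:ozvac} has a unique solution. It also shows that
\[
 g^x_\Rv=\sum_{s\in\omega\cap\cD_\Rv}c_\Rv(x,s)
 -\int_{\cD_\Rv}ds\,c_\Rv(x,s)\rho_\Rv(s)
\]
is the projection of $\chi_x/\av{\chi_x}_\Rv-1$ onto these observables, and that
$\gamma_\Rv(x,y)=\av{g^x_\Rv g^y_\Rv}_\Rv$. In the SC, $g^x_\Rv=0$.

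We claim that $|g^x_\Rv|\le K$. On $\cD_\Rv$ we have
$\kappa\le\rho_\Rv=\rho/\nvac\le z_S$, by Eqs.~\eqref{eq:p} and \eqref{eq:rhoS}.
Conditioned on the insertion of any $x$, the guest density is still at most $z_S$.
Thus $|h_\Rv(x,s)|\le K$ for all $x$ and all $s\in\cD_\Rv$. The first bound of
Lemma~\ref{le:var} shows that the inverse of $1+h_\Rv\rho_\Rv$ on $\cD_\Rv$ has
norm at most $K$. So $c_\Rv(x,\cdot)$ is bounded in $L^2(\cD_\Rv)$, and then
pointwise by Eq.~\eqref{eq:ozvac}. Since $\cD_\Rv$ holds boundedly many guests, the
claim follows. This also proves the statements about $\gamma_\Rv$ in the theorem.

For $\Rv\in\cB(x)$ define
\begin{equation}
 \eta^x_\Rv=V_\Rv(1+g^x_\Rv)/\nvac .
\end{equation}
This variable has the form~\eqref{eq:Lambda}, so $\eta^x_\Rv-1$ lies in the range
of $\Pi$. It satisfies $\av{\eta^x_\Rv}=1$ and $|\eta^x_\Rv|\le KzV_\Rv$. Because
$\chi_x\le V_\Rv$, the projection property of $g^x_\Rv$ gives
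$\av{\eta^x_\Rv\Lambda}=\av{\chi_x\Lambda}/p(x)$ for every $\Lambda$ of the
form~\eqref{eq:Lambda} at the site $\Rv$. That is,
\begin{equation}
 \Cov(\eta^x_\Rv,\Lambda)=\Cov(\xi_x,\Lambda).
 \label{eq:match}
\end{equation}
Now decompose
\begin{equation}
 \xi_x=\sum_{\Rv\in\cB(x)}(\eta^x_\Rv-1)+\zeta_x .
 \label{eq:dec}
\end{equation}

Let $\Var O=1$. By Eq.~\eqref{eq:match},
\begin{align*}
 \Cov(\zeta_x,O)={}&\Cov\Big(\xi_x,O-\!\sum_{\Rv\in\cB(x)}\!\Lambda_\Rv\Big)\\
 &-\sum_{\Rv\in\cB(x)}\Cov(\eta^x_\Rv,O-\Lambda_\Rv).
\end{align*}
Equation~\eqref{eq:p} gives $\chi_x/p(x)\le Kz^{|\cB(x)|}V_{\cB(x)}$. We can
therefore apply Lemma~\ref{le:key} to the first term with $J=\cB(x)$, and to the
others with $J=\{\Rv\}$. Taking the supremum over $O$ yields
\begin{equation}
 \av{(\Pi\zeta_x)^2}\le K(1+M).
 \label{eq:zeta}
\end{equation}

It remains to evaluate the other products in Eq.~\eqref{eq:gram}. For equal sites,
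\begin{equation}
 \Cov(\eta^x_\Rv,\eta^y_\Rv)=\frac{1+\gamma_\Rv(x,y)}{\nvac}-1 .
 \label{eq:diag}
\end{equation}
For $\Rv\ne\Rv'$, Eq.~\eqref{eq:vac} gives
\[
 |\Cov(\eta^x_\Rv,\eta^y_{\Rv'})|\le1+Kz^2\av{V_\Rv V_{\Rv'}}\le K .
\]
Finally, $|\Cov(\zeta_x,\eta^y_\Rv)|\le K$ for every $\Rv\in\cB(y)$. If
$\Rv\in\cB(x)$, Eq.~\eqref{eq:match} cancels $\Cov(\xi_x,\eta^y_\Rv)$ against the
equal-site term, and only terms with distinct sites remain. If $\Rv\notin\cB(x)$,
there is no equal-site term, and
\[
 |\Cov(\xi_x,\eta^y_\Rv)|\le1+Kz^{|\cB(x)|+1}\av{V_{\cB(x)}V_\Rv}\le K .
\]
The same holds with $x$ and $y$ exchanged.

Insert Eq.~\eqref{eq:dec} into Eq.~\eqref{eq:gram}. The sets $\cB(x)$ and $\cB(y)$
have bounded size, so Eqs.~\eqref{eq:zeta} and \eqref{eq:diag} give
\[
 \Big|\gamma(x,y)-\!\!\sum_{\Rv\in\cB(x)\cap\cB(y)}\!\!
 \frac{1+\gamma_\Rv(x,y)}{\nvac}\Big|\le K(1+M).
\]
Together with Eqs.~\eqref{eq:p} and \eqref{eq:M}, this is Eq.~\eqref{eq:main}. For
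overlapping spheres $h=h_\Rv=-1$, which gives Eq.~\eqref{eq:core}. \qed

\end{document}
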